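\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\bA}{\mathbf{A}}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\begin{document}
\title{Colorings, Field Size and Maximal Extendability\\ in Products of Three or More Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tensor products of $D\ge3$ linear codes that are optimal for their parameters, in two senses: maximally recoverable (MR) and maximally extendable (ME). A colored compact representation of the product is used to build erasure patterns whose correctability depends on a single equation. These patterns determine the smallest field of an MR product up to a constant factor in the exponent. The field size is $\binom NK^{\Theta(1)}$, where $N$ and $K$ are the length and dimension of the product, provided that the component dimensions are comparable and some component has two or more parity checks. For components of length $n$ and constant rate, MR and ME products both need fields of size $2^{\Theta(n^D)}$. The best published lower bound was $2^{\Omega(n)}$. Hence the fields used by Kalachev and Panteleev to obtain ME products are essentially as small as possible. We then answer their question of whether every MR product is ME. This is true for two components and false for every $D\ge3$, even at constant rate.
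\end{abstract}

\section{Introduction}
Product codes \cite{Elias} protect an array by encoding each of its lines with a short component code. Their description by graphs \cite{Tanner} and their local repair of erasures explain their use in storage systems \cite{f4}. Products of three or more codes have a second application, as the local codes in constructions of quantum locally testable codes \cite{DLV}. In both applications the lengths and dimensions are prescribed, and one looks for the best components over the smallest field.

A code is maximally recoverable (MR) if it corrects every erasure pattern that some code of the same shape corrects \cite{CHL}. Gopalan et al.\ began the study of MR codes on two-dimensional grids \cite{GHKSWY}, and their minimum field size is one of the two main questions of the subject \cite{BGM,BG}. Kane, Lovett and Rao proved an exponential bound for grids with a global parity \cite{KLR}. For plain products, Kong, Ma and Ge obtained a quadratic bound from Sidon sets \cite{KMG}, and Brakensiek, Gopi and Makam obtained polynomial bounds of higher degree \cite{BGM}. Brakensiek, Dhar and Gopi then showed that an $[n,k]$ component already forces a field of size about $\binom{n-2}{k-1}$ \cite{BDG}; see also \cite{AGL}. For $D\ge3$ components of length $n$, we know of no published lower bound beyond the $2^{\Omega(n)}$ inherited from two of them. The union bound gives $2^{O(n^D)}$.

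Panteleev and Kalachev introduced maximally extendable (ME) codes \cite{PK}. In \cite{KP} they showed that ME products exist over fields of size $2^{O(n^D)}$, and deduced that random codes over such fields are product-expanding. They observed that ME implies MR and left the converse as an open question. Maximal extendability was used again by Chattopadhyay, Ringach and Spooner \cite{CRS}. Product expansion has also been proved by other means, for special Reed--Solomon codes \cite{GJ,CHLT} and for triples of algebraic-geometry codes \cite{DH}.

\subsection{Paper content and structure}
Our main tool resembles the colorings of Jardel and Boutros \cite{JB}, whose terminology we borrow. They group the symbols of a product code into supersymbols and color the resulting compact graph. A supersymbol is a \emph{root} if one of its checks sees no other supersymbol of the same color, so that this check isolates it. They use colorings to make erasures easy to repair. We use them to make erasures hard to repair. If each color appears once on every line of a compact array, all cells of one color can use the same coordinates of a component without disturbing one another. In this way $\Theta(n^{D-1})$ independent choices fit into one erasure pattern, although each component has only $n$ coordinates.

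The last step of the lower bound is a pigeonhole argument, as in \cite{KMG,BDG}. In particular, the ratio $\lambda_t(A)$ of Section~\ref{sec_field} is of the kind used in \cite{BDG} for a single choice. The new point is to add up $\Theta(n^{D-1})$ such choices in one equation.

Section~\ref{sec_notation} fixes the notation. Section~\ref{sec_compact} describes the compact array and its coloring. The field size is determined in Section~\ref{sec_field}. Section~\ref{sec_ME} compares MR and ME products, and its longest proof is placed in Appendix~A.

\subsection{Main results}
\begin{itemize}
\item An explicit lower bound on the field size of MR and ME products of $D\ge3$ codes, valid in every characteristic. See Theorem~\ref{th_lower}.
\item A proof that the union bound over all information sets is optimal, up to a constant factor in the exponent, for components of comparable dimensions. See Theorem~\ref{th_tight}.
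\item The field size $2^{\Theta(n^D)}$ at constant rates and $n^{\Theta(n^{D-1})}$ at bounded redundancies, for both MR and ME products. See Corollary~\ref{cor_rates}.
\item An answer to the question of \cite{KP}. MR implies ME for $D=2$, but not for any $D\ge3$. See Proposition~\ref{prop_two} and Theorem~\ref{th_sep}. The two properties can even require exponentially different fields; see Example~\ref{ex_gap}.
\end{itemize}

\section{Mathematical notation and terminology}\label{sec_notation}
For $e=1,\dots,D$, the component $C_e$ is a linear $[n_e,k_e]$ code with $1\le k_e<n_e$ and redundancy $r_e=n_e-k_e$. The product $C_P=C_1\otimes\cdots\otimes C_D$ has length $N=\prod n_e$ and dimension $K=\prod k_e$. A \emph{line} in direction $e$ is a set of positions obtained by fixing all coordinates except the $e$-th. An array is a codeword when every line in every direction $e$ holds a word of $C_e$. Logarithms are to base $2$.

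If $C_e$ is MDS and $|J|=r_e+1$, the words supported in $J$ form a one-dimensional space, and the nonzero ones have support exactly $J$ \cite{MS}.

Let $S$ be a set of positions. We write $\rk(S)$ for the dimension of the restriction of $C_P$ to $S$. An \emph{information set} satisfies $\rk(S)=|S|=K$. An erasure pattern is \emph{corrected} if it contains the support of no nonzero codeword, that is, if its complement contains an information set.

A \emph{local word} on $S$ is a function on $S$ that satisfies the parity checks of all lines contained in $S$. The rank of this system of checks is $\loc(S)$. We always have $\rk(S)+\loc(S)\le|S|$. The set $S$ is \emph{extendable} if every local word is the restriction of a codeword, which means that equality holds. Rescaling a coordinate of a component changes neither $\rk$ nor $\loc$.

\begin{definition}[\cite{CHL,KP}]
A \emph{competitor} of $C_P$ is a product with the same parameters $(n_e,k_e)$ over a finite field of the same characteristic $p$. The code $C_P$ is \emph{MR} if it corrects every pattern corrected by a competitor. It is \emph{ME} if every set that is extendable for a competitor is extendable for $C_P$. The smallest sizes of fields that carry such codes are denoted by $Q_{MR}$ and $Q_{ME}$.
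\end{definition}

The \emph{generic product} has generator matrices $[\,\mathrm{Id}\mid P_e\,]$, where the entries of the $P_e$ are independent indeterminates over $\F_p$. The next two lemmas are standard.

\begin{lemma}\label{lem_generic}
Among all products with given parameters over all fields of characteristic $p$, the generic product maximizes $\rk(S)$ and $\loc(S)$ for every $S$. Some product over a finite field attains all these values. Hence competitors over infinite fields may be allowed in the definition.
\end{lemma}
\begin{IEEEproof}
A lower bound on $\rk(S)$ or $\loc(S)$ defines a Zariski open subset of a product of Grassmannians, which is irreducible. If this subset is not empty, it contains codes that are systematic on the first $k_e$ positions. For such codes, the bound says that some minor is nonzero, and the minors are polynomials in the $P_e$ over $\F_p$. Finitely many nonzero polynomials have a common non-root in a finite field.
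\end{IEEEproof}

\begin{lemma}\label{lem_MDS}
An ME product is MR \cite{KP}. The components of an MR product are MDS.
\end{lemma}
\begin{IEEEproof}
An information set $S$ of a competitor contains no line, and it is extendable for that competitor. If $C_P$ is ME, then $S$ is extendable for $C_P$, so $\rk(S)=K$.

Every box $U_1\times\cdots\times U_D$ with $|U_e|=k_e$ is an information set for a product of MDS codes, hence for an MR product. So no nonzero word of $C_e$ vanishes on $U_e$.
\end{IEEEproof}

\section{Compact representation and coloring}\label{sec_compact}
Throughout this section and the next one, $D\ge3$.

\subsection{Posts, tracks and checks}
We draw direction $D$ vertically. The last coordinate of a position is its \emph{level}. A line in direction $D$ is a \emph{post}, and it is named by its first $D-1$ coordinates. A \emph{track} is an axis-parallel line in the grid of these $D-1$ coordinates.

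Assume that the components are MDS. For each $e<D$, fix a set $I_e$ of $k_e$ coordinates and one further coordinate, denoted $*$. In a word of $C_e$, the symbol at $*$ is a combination of the symbols in $I_e$ with nonzero coefficients. After rescaling, it is their sum.

The posts in $I_1\times\cdots\times I_{D-1}$ are the \emph{information posts}. A codeword of $C_P$ is specified by placing an arbitrary word of $C_D$ on each of them. We use two kinds of redundant positions.
\begin{itemize}
\item Take a track in direction $e$ that contains information posts. Its \emph{check} at level $j$ is the position on this track with $e$-th coordinate $*$ and level $j$. It holds the sum of the level-$j$ symbols of the information posts on the track.
\item The \emph{total check} at level $j$ is the position $(*,\dots,*,j)$. It holds the sum of the level-$j$ symbols of all information posts.
\end{itemize}
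If a check is not erased, the corresponding sum vanishes for every codeword supported in the erasure pattern.

\subsection{The compact array}
Let $L\ge2$ satisfy $2L\le k_e$ for all $e$. Choose two disjoint copies of $\Z_L$ in each $I_e$, and write their elements as $s$ and $s'$.

\begin{definition}
The \emph{compact array} is $\Z_L^{D-1}$, and its elements are called \emph{cells}. The cell $(s_1,s_2,\bar s)$, where $\bar s=(s_3,\dots,s_{D-1})$, groups the three information posts
\[
u=(s_1,s_2',\bar s),\qquad v=(s_1,s_2,\bar s),\qquad v'=(s_1',s_2,\bar s).
\]
Its \emph{color} is the sum of its coordinates in $\Z_L$.
\end{definition}

Part (i) of the next lemma says that every cell is a root, in the sense of \cite{JB}, in all directions at once. Part (ii) is the modular Gray code \cite{Knuth}.

\begin{lemma}\label{lem_color}
Let $\mu\ge1$ and $T=L^{\mu}$. Color the points of $\Z_L^{\mu}$ by their coordinate sums.
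\begin{enumerate}
\item[(i)] Each color appears exactly once on each axis-parallel line.
\item[(ii)] The points can be numbered $s^t$, $t\in\Z_T$, so that $s^{t+1}$ is obtained from $s^t$ by adding $1$ to one coordinate, and $s^t$ has color $t\bmod L$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (i) is clear. For (ii), write $t=\sum_{i=1}^{\mu}t_iL^{i-1}$ in base $L$, put $t_{\mu+1}=0$, and set $s^t_i=t_i-t_{i+1}\bmod L$. This is a bijection, and the coordinate sum is $t_1$. Passing from $t$ to $t+1$ adds $1$ modulo $L$ to the digits $t_1,\dots,t_i$, for some $i$, and fixes the other digits. Only $s^t_i$ changes, and it increases by $1$.
\end{IEEEproof}

\begin{example}
For $D=3$ and $L=3$, the numbering of the cells and their colors are
\[
\begin{bmatrix}0&4&8\\1&5&6\\2&3&7\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}0&1&2\\1&2&0\\2&0&1\end{bmatrix}.
\]
The right matrix is a Latin square, like the root-order-one coloring of the $[9,6]^{\otimes2}$ code in \cite{JB}.
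\end{example}

\section{Field size for three or more components}\label{sec_field}
\subsection{A family of erasure patterns}
Assume that $r_D\ge2$. Let $T=L^{D-1}$, and number the cells $t=0,\dots,T-1$ as in Lemma~\ref{lem_color}. The posts of cell $t$ are $u_t,v_t,v'_t$.

Reserve a level $o$, and two levels $c_j,d_j$ for each color $j\in\Z_L$. Subscripts of $c$ and $d$ are read modulo $L$. The other $n_D-2L-1\ge r_D-1$ levels form a set $\mathcal H$. Fix $F\subseteq\mathcal H$ with $|F|=r_D-2$. A \emph{choice} is a sequence $\bA=(A_0,\dots,A_{T-1})$ of subsets of $\mathcal H$, each of size $r_D-1$.

\begin{definition}
For two choices $\bA$ and $\bA'$, the pattern $E(\bA,\bA')$ is defined as follows. On the information posts, the erased levels are
\[
\{d_t,d_{t+1},c_t\}\cup F\ \text{ on }u_t,\qquad
\{c_t,o\}\cup A_t\ \text{ on }v_t,\qquad
\{c_t,o\}\cup A'_t\ \text{ on }v'_t.
\]
The other information posts have no erasures. Outside the information posts, every position is erased except
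\begin{enumerate}
\item[(a)] the check at level $d_{t+1}$ of the track through $u_t$ and $u_{t+1}$, for $t<T-1$;
\item[(b)] the check at level $c_t$ of the track through $u_t$ and $v_t$, for each $t$;
\item[(c)] the check at level $c_t$ of the track through $v_t$ and $v'_t$, for each $t$;
\item[(d)] the total check at level $o$.
\end{enumerate}
\end{definition}

Let $f_t\in C_D$ be the word supported on $\{d_t,d_{t+1},c_t\}\cup F$ with $f_t(d_t)=1$. Let $g_{t,A}\in C_D$ be the word supported on $\{c_t,o\}\cup A$ with $g_{t,A}(c_t)=1$. Define
\begin{equation}\label{eq_Phi}
\lambda_t(A)=g_{t,A}(o),\qquad
w_t=(-1)^{t+1}f_t(c_t)\prod_{i<t}f_i(d_{i+1}),\qquad
\Phi(\bA)=\sum_{t=0}^{T-1}w_t\lambda_t(A_t).
\end{equation}
The weights $w_t$ do not depend on the choice.

\begin{lemma}\label{lem_criterion}
A product of MDS codes corrects $E(\bA,\bA')$ if and only if $\Phi(\bA)\ne\Phi(\bA')$.
\end{lemma}
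\begin{IEEEproof}
Each of the posts $u_t,v_t,v'_t$ has $r_D+1$ erasures. A codeword supported in the pattern therefore holds
\[
\alpha_tf_t\ \text{ on }u_t,\qquad \beta_tg_{t,A_t}\ \text{ on }v_t,\qquad \beta'_tg_{t,A'_t}\ \text{ on }v'_t,
\]
and zero on the other information posts. Conversely, scalars $\alpha_t,\beta_t,\beta'_t$ give a codeword supported in the pattern exactly when the checks (a)--(d) vanish.

The cells that have a post on a given track lie on one line of the compact array, so they have distinct colors. Level $d_{t+1}$ is erased only on posts $u$ of colors $t$ and $t+1$. Level $c_t$ is erased only in cells of color $t$. Also, $v'_t$ is not on the track of (b), and $u_t$ is not on the track of (c). Hence each of the checks (a)--(c) involves only the two posts that define it:
\[
\alpha_tf_t(d_{t+1})+\alpha_{t+1}=0,\qquad
\alpha_tf_t(c_t)+\beta_t=0,\qquad
\beta_t+\beta'_t=0 .
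\]
These equations leave $\alpha_0$ free, determine all the other scalars, and give $\beta_t=-\beta'_t=\alpha_0w_t$. The check (d) is then
\[
\sum_t\big(\beta_t\lambda_t(A_t)+\beta'_t\lambda_t(A'_t)\big)=\alpha_0\big(\Phi(\bA)-\Phi(\bA')\big).
\]
So a nonzero solution exists exactly when $\Phi(\bA)=\Phi(\bA')$.
\end{IEEEproof}

\begin{lemma}\label{lem_injective}
In every characteristic $p$, there is an MDS code $C_D$ over an infinite field for which $\Phi$ is injective.
\end{lemma}
\begin{IEEEproof}
Attach an independent indeterminate $x_j$ to each level other than $d_0,\dots,d_{L-1}$, and let $\K$ be the field that they generate over $\F_p$. With one more indeterminate $\tau$, put $x_{d_j}=x_{c_j}+\tau$. Let $C_D$ be the code over $\K(\tau)$ with parity-check matrix $(x_j^{\,i})_{0\le i<r_D}$. It is MDS because the $x_j$ are distinct.

If $|J|=r_D+1$, the word $f(j)=\prod_{i\in J\setminus\{j\}}(x_j-x_i)^{-1}$, $j\in J$, belongs to $C_D$. For distinct $j,j'\in J$ this gives
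\[
\frac{f(j')}{f(j)}=-\prod_{i\in J\setminus\{j,j'\}}\frac{x_j-x_i}{x_{j'}-x_i}.
\]
We draw three consequences.
\begin{itemize}
\item $f_t(d_{t+1})$ has order $1$ at $\tau=0$. The only factor that vanishes there is $x_{d_t}-x_{c_t}=\tau$, in the numerator.
\item $f_t(c_t)$ has order $0$ at $\tau=0$, since no factor vanishes there.
\item $\lambda_t(A)=-\prod_{i\in A}(x_{c_t}-x_i)/(x_o-x_i)$ belongs to $\K$. It determines $A$, by unique factorization.
\end{itemize}
By \eqref{eq_Phi}, $w_t$ has order exactly $t$. Let $\bA\ne\bA'$, and let $t$ be the first index with $A_t\ne A'_t$. Then $\Phi(\bA)-\Phi(\bA')$ has order exactly $t$, so it is nonzero.
\end{IEEEproof}

\subsection{The lower bound}
\begin{theorem}\label{th_lower}
Let $D\ge3$ and $r_D\ge2$, and let $L\ge2$ satisfy $2L\le\min_ek_e$. If $C_1\otimes\cdots\otimes C_D$ is MR or ME over $\F_q$, then
\begin{equation}\label{eq_lower}
q\ \ge\ \binom{n_D-2L-1}{r_D-1}^{L^{D-1}}.
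\end{equation}
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem_MDS}, the product is MR and its components are MDS. Let $\bA\ne\bA'$. Take the code of Lemma~\ref{lem_injective} as last component, and any MDS codes as the other components. By Lemma~\ref{lem_criterion}, this product corrects $E(\bA,\bA')$. By Lemma~\ref{lem_generic}, the given product corrects it too. Applying Lemma~\ref{lem_criterion} to the given product, we get $\Phi(\bA)\ne\Phi(\bA')$ in $\F_q$. So $\Phi$ maps the set of choices injectively into $\F_q$, and the right side of \eqref{eq_lower} is the number of choices.
\end{IEEEproof}

The theorem needs no assumption on $r_1,\dots,r_{D-1}$. It applies even when these components are single parity-check codes.

\begin{example}
The square of a $[12,10,3]$ code is a running example in \cite{JB}. For a product of three such codes, $L=4$ gives $q\ge3^{16}>2^{25}$. For a product of three $[32,30,3]$ codes, $L=12$ gives $q\ge7^{144}>2^{400}$.
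\end{example}

\subsection{Matching upper bounds}
The following proposition is the usual union bound, as in \cite{GHKSWY,KP}. Let $\nu=\sum_eN/n_e$ be the number of lines.

\begin{proposition}\label{prop_upper}
An MR product exists over $\F_q$ if $q>DK\binom NK$. An ME product exists over $\F_q$ if $q>DK\binom NK+N2^{\nu}$.
\end{proposition}
\begin{IEEEproof}
Multiply together the nonzero $K\times K$ minors of the generator matrix of the generic product. Each has degree at most $DK$. A nonzero polynomial of degree less than $q$ has a non-root over $\F_q$. At this point $\rk$ takes its generic values, so the code is MR.

For the second claim, include one more factor for each set of lines, namely a largest nonzero minor of its system of checks. This minor has degree at most $N$. Then $\loc$ also takes its generic values, and the code is ME by Lemma~\ref{lem_generic}.
\end{IEEEproof}

Let $B_e=\log\binom{n_e}{k_e}$, and let $H$ be the binary entropy function. For $0<k<n$,
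\begin{equation}\label{eq_entropy}
\log\binom nk\le nH(k/n)\le2\log\binom nk .
\end{equation}
The second inequality holds because $\binom nk$ is at least $(n/k)^k$ and at least $(n/(n-k))^{n-k}$.

\begin{lemma}\label{lem_binomial}
We have $\log\binom NK\le2\sum_e(K/k_e)B_e$.
\end{lemma}
\begin{IEEEproof}
For $0<x<1$,
\[
\frac{H(x)\ln2}{x}=-\ln x+\sum_{j\ge1}\frac{1-x^j}{j(j+1)}.
\]
Since $1-(xy)^j\le(1-x^j)+(1-y^j)$, we get $H(xy)/(xy)\le H(x)/x+H(y)/y$. Applied to the rates $k_e/n_e$, this gives $NH(K/N)\le\sum_e(K/k_e)\,n_eH(k_e/n_e)$. Now use \eqref{eq_entropy}.
\end{IEEEproof}

\begin{theorem}\label{th_tight}
Fix $D\ge3$ and $\omega\ge1$. Let $k=\min_ek_e\ge8$, and assume that $\max_ek_e\le\omega k$. If some $r_e\ge2$, then
\[
\log Q_{MR}=\Theta\Big(\log\binom NK\Big),
\]
with constants that depend only on $D$ and $\omega$. If all $r_e=1$, then $Q_{MR}=2$.
\end{theorem}
\begin{IEEEproof}
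If all $r_e=1$, the generic product is a rescaled product of single parity-check codes. The latter is therefore MR over every field.

Otherwise, Proposition~\ref{prop_upper} gives $Q_{MR}\le2DK\binom NK\le2D\binom NK^2$. For the lower bound, order the components so that $B_D$ is the largest $B_e$ among those with $r_e\ge2$. Take $L=\lfloor k/4\rfloor\ge k/8$. Put $a=r_D-1\ge r_D/2$ and $b=k_D-2L\ge k_D/2$. By \eqref{eq_entropy},
\[
\binom{n_D}{r_D}\le\binom{2a+2b}{2a}\le\binom{a+b}{a}^4=\binom{n_D-2L-1}{r_D-1}^4 .
\]
So Theorem~\ref{th_lower} gives $\log Q_{MR}\ge\frac14(k/8)^{D-1}B_D$.

A component with $r_e=1$ has $B_e=\log(k_e+1)\le\log(\omega n_D)\le(1+\log\omega)B_D$. Hence Lemma~\ref{lem_binomial} gives
\[
\log\binom NK\le2D(\omega k)^{D-1}(1+\log\omega)B_D ,
\]
which completes the proof.
\end{IEEEproof}

\begin{corollary}\label{cor_rates}
Fix $D\ge3$ and $\varepsilon>0$. Let all components have length $n\to\infty$ and dimension at least $\varepsilon n$, and let some $r_e\ge2$. Then $Q_{MR}$ and $Q_{ME}$ are both $\binom NK^{\Theta(1)}$. In particular, both are
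\begin{itemize}
\item $2^{\Theta(n^D)}$ if the rates are constants in $(0,1)$;
\item $n^{\Theta(n^{D-1})}$ if the redundancies are bounded.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
Theorem~\ref{th_tight} applies with $\omega=1/\varepsilon$, and $Q_{ME}\ge Q_{MR}$. We have
\[
\log\binom NK\ge\min(K,N-K)=\Omega(n^{D-1}),
\]
while $\nu=Dn^{D-1}$. So Proposition~\ref{prop_upper} gives $Q_{ME}\le\binom NK^{O(1)}$. In the first special case, $K/N$ stays away from $0$ and $1$. In the second, $N-K=\Theta(n^{D-1})$.
\end{IEEEproof}

Thus a proof of product expansion that passes through an ME or MR product of constant-rate codes cannot use a field smaller than $2^{\Omega(n^D)}$. This is not a lower bound for product expansion itself, which is a weaker property.

\section{Maximal recoverability versus maximal extendability}\label{sec_ME}
\subsection{Two components}
\begin{proposition}\label{prop_two}
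For $D=2$, every MR product is ME.
\end{proposition}
\begin{IEEEproof}
An MR product has the generic value of $\rk(S)$ for every $S$. It remains to show the same for $\loc(S)$. Let $U$ and $V$ index the rows and the columns contained in $S$. Their checks span $\F^U\otimes C_2^\perp+C_1^\perp\otimes\F^V$. The two summands intersect in $(C_1^\perp\cap\F^U)\otimes(C_2^\perp\cap\F^V)$. Hence
\[
\loc(S)=|U|r_2+|V|r_1-\dim(C_1^\perp\cap\F^U)\cdot\dim(C_2^\perp\cap\F^V).
\]
This value is the same for all MDS components, and the components are MDS by Lemma~\ref{lem_MDS}.
\end{IEEEproof}

\subsection{Frames}
Let $D\ge3$, and let the components be MDS. For $e<D$, split the coordinates of $C_e$ into a set $Z_e$ of size $k_e-1$ and its complement $\Gamma_e$. After rescaling, the words of $C_e$ that vanish on $Z_e$ are the words that are also constant on $\Gamma_e$. Let $S_0$ be the set of positions whose $e$-th coordinate lies in $Z_e$ for some $e<D$.

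A \emph{beam} is a line in a direction $e<D$ that is not contained in $S_0$. It is specified by a track and a level. We say that a track \emph{carries} a set of levels when the corresponding beams are selected.

\begin{definition}
A \emph{frame} is a collection of beams and of posts in $\Gamma_1\times\cdots\times\Gamma_{D-1}$, subject to two conditions. Some level has no beam. Each $\Gamma_e$ has a spare index that is not a fixed coordinate of any selected post or beam.

A \emph{labeling} assigns a word of $C_D$ to each post and a scalar to each beam, so that the values agree at common positions. It is \emph{constant} if there is a word $g$ such that every post holds $g$ and every beam at level $j$ holds $g(j)$.
\end{definition}

\begin{lemma}\label{lem_frame}
Let $S$ be the union of $S_0$ with the posts and beams of a frame. Then $S$ is extendable if and only if every labeling is constant.
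\end{lemma}
\begin{IEEEproof}
First we identify the lines in $S$. Consider a line contained in $S$ but not in $S_0$. If it is a post, its position at the unused level can only be covered by the post itself. If it is a beam, its position at the spare index can only be covered by the beam itself. So the line belongs to the frame.

Next, let $X$ be a local word on $S$. For $e<D$, add one index of $\Gamma_e$ to $Z_e$ to get an information set $I_e$. All the resulting information posts but one lie in $S_0$. Let $X'$ be the codeword that equals $X$ on those posts and is zero on the remaining one. Consider a hyperplane whose $e$-th coordinate is fixed in $Z_e$. On it, $X$ and $X'$ both belong to the product of the other $D-1$ components, and they agree on an information set of that product. So $X=X'$ on $S_0$.

It follows that $S$ is extendable exactly when every local word vanishing on $S_0$ extends to a codeword. These local words are the labelings. The codewords vanishing on $S_0$ are those that hold one common word $g$ on all posts of $\Gamma_1\times\cdots\times\Gamma_{D-1}$.
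\end{IEEEproof}

\subsection{Three or more components}
A frame with four posts already separates the two notions, in a degenerate case.

\begin{example}\label{ex_gap}
Take $D=3$ and parameters $[n,1]$, $[n,1]$, $[n,k]$, with $2\le k\le n-3$. In any such product, $k$ positions can form an information set only if their levels are distinct. So every product of MDS codes is MR, and $Q_{MR}<2n$.

Now reserve two levels $c,o$ and one unused level. Let $A\ne A'$ be sets of $k-1$ other levels. Place posts at the four points of $\{1,2\}^2$. Let the track $x_1=1$ carry $k$ levels and the track $x_1=2$ carry $\{c,o\}$. Let the tracks $x_2=1$ and $x_2=2$ carry $A$ and $A'$.

The two posts with $x_1=1$ hold the same word, which we subtract. The other two then hold multiples of nonzero words $g_A$ and $g_{A'}$ vanishing on $A$ and $A'$. A non-constant labeling exists exactly when $g_A(o)/g_A(c)=g_{A'}(o)/g_{A'}(c)$. For a Reed--Solomon code with indeterminate evaluation points, these ratios are distinct. They must therefore be distinct for an ME product. As in \cite{BDG}, we get $Q_{ME}\ge\binom{n-3}{k-1}$, which is exponential for $k=\lfloor n/2\rfloor$.
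\end{example}

At constant rates, Corollary~\ref{cor_rates} shows that the two field sizes have exponents of the same order. The two notions are nevertheless different there.

\begin{theorem}\label{th_sep}
Let $D\ge3$, $k\ge4$ and $n\ge10Dk$. In every characteristic, there is a product of $D$ codes with parameters $[n,k]$, over a finite field, that is MR but not ME.
\end{theorem}

The proof is given in Appendix~A. It compares degrees. Every minor that governs recoverability has degree at most $k^{D-1}$ in one row of the generator matrix of $C_D$. A colored cycle of cells yields a frame whose extendability is governed by an irreducible equation of larger degree. A general solution of that equation is MR but not ME.

\section{Conclusions}
A coloring in which every cell is a root lets one erasure pattern add up $\Theta(n^{D-1})$ independent choices in a single equation. This determines, up to a constant factor in the exponent, the field size of MR products of three or more codes of comparable dimensions. It does the same for ME products of equal lengths and rates bounded away from zero. A similar colored cycle shows that MR does not imply ME once there are three components. We leave three problems open.

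$\bullet$ Theorem~\ref{th_sep} covers rates up to $1/(10D)$. We do not know whether MR implies ME when all rates are close to one.

$\bullet$ Theorem~\ref{th_tight} assumes comparable dimensions. The number of colors is limited by the dimension of the last component, and we do not know the right field size for very unequal dimensions.

$\bullet$ It remains to decide whether random codes over a fixed field are product-expanding for $D\ge3$. By Corollary~\ref{cor_rates}, such codes are not ME, so a different argument is needed.

\section*{Appendix A\\Proof of Theorem~\ref{th_sep}}
\subsection*{A. The frame}
Put $m=k-2$, $L=10k$ and $T=L^{D-2}$. Number the points of $\Z_L^{D-2}$ as $s^t$, $t\in\Z_T$, by Lemma~\ref{lem_color}. Their coordinates are indexed by the directions $2,\dots,D-1$. Let $e_t$ be the direction of the step from $s^t$ to $s^{t+1}$. Since $T$ is even, the parity of $t$ is well defined.

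In $\Gamma_1$, select distinct indices $h_1,\dots,h_m$ and $\delta_{e,j}$, for $2\le e<D$ and $j\in\Z_L$. Write $\delta_t=\delta_{e_t,\,t\bmod L}$. In each $\Gamma_e$ with $e\ge2$, select a copy of $\Z_L$. In $\Gamma_2$, select one more index $\bot$. Since $|\Gamma_e|>(10D-1)k$, a spare index remains in each direction.

Let $I=\{0,\dots,k-1\}$ be the first $k$ levels. Outside $I$, select disjoint pairs $(a_l,b_l)$, $1\le l\le m$, and three further disjoint triples $\Lambda,\Lambda',\Lambda''$. This uses $3k+5<n$ levels. Define
\[
\Lambda_t=\Lambda\ \ (t\text{ even}),\qquad
\Lambda_t=\Lambda'\ \ (t\text{ odd},\ t\ne T-1),\qquad
\Lambda_{T-1}=\Lambda''.
\]

The posts of the frame are of three kinds:
\begin{itemize}
\item the \emph{ground posts} $(h_l,\bot,\bar s)$, with $\bar s\in\Z_L^{D-3}$;
\item the \emph{anchor posts} $(h_l,s^t)$;
\item the \emph{link posts} $(\delta_{t-1},s^t)$ and $(\delta_t,s^t)$.
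\end{itemize}
Beams are placed on four kinds of tracks:
\begin{itemize}
\item A \emph{ground track} passes through a ground post in a direction other than $2$. It carries $I$.
\item An \emph{anchor track} passes through a ground post $(h_l,\bot,\bar s)$ in direction $2$. It carries $\{a_l,b_l\}$.
\item The \emph{cell track} $t$ has direction $1$, and its other coordinates are $s^t$. It carries $I\setminus\{t\bmod2\}$.
\item The \emph{link track} $t$ passes through $(\delta_t,s^t)$ and $(\delta_t,s^{t+1})$. It carries $\Lambda_t$.
\end{itemize}

A post with first coordinate $\delta_{e,j}$ belongs to a cell of color $j$ or $j+1$. By Lemma~\ref{lem_color}(i), each link track contains only the two posts that define it, and different values of $t$ give different link tracks.

Two distinct beams can meet only if both lie on ground tracks. To see this, consider the three classes of levels. The levels of $I$ are carried by ground tracks and cell tracks; the cell tracks are parallel, and they avoid the hyperplane $x_2=\bot$ that contains the ground tracks. The levels $a_l,b_l$ are carried by anchor tracks, which are parallel. The remaining levels are carried by link tracks, and two link tracks with the same first coordinate are parallel.

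Let $S$ be the set of positions given by Lemma~\ref{lem_frame} for this frame.

\subsection*{B. The labelings}
Let $\varphi_0,\varphi_1,\psi_1,\dots,\psi_m$ be the rows of the generator matrix of $C_D$ that is systematic on $I$. The row $\varphi_\epsilon$ has its $1$ at level $\epsilon$. We write $[f_1,\dots,f_i]_J$ for the determinant of $i$ words restricted to an ordered set $J$ of $i$ levels.

We call a product \emph{regular} if its components are MDS and the following two conditions hold for $\epsilon=0,1$.
\begin{enumerate}
\item[(R1)] The $m\times m$ matrix $\big([\psi_{l'},\varphi_\epsilon]_{(a_l,b_l)}\big)_{l,l'}$ is invertible. There is then a unique word $\gamma_\epsilon=\varphi_{1-\epsilon}+\sum_l\xi_{\epsilon,l}\psi_l$ such that $[\gamma_\epsilon,\varphi_\epsilon]_{(a_l,b_l)}=0$ for all $l$.
\item[(R2)] The quantity $U_\epsilon(J)=[\gamma_\epsilon,\varphi_0,\varphi_1]_J$ is nonzero for $J=\Lambda$ and for $J=\Lambda'$.
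\end{enumerate}
For a regular product, define
\begin{equation}\label{eq_Xi}
\theta(J)=\frac{U_0(J)}{U_1(J)}\ \ (J=\Lambda,\Lambda'),\qquad
\Psi=\frac{\theta(\Lambda)^{T/2}}{\theta(\Lambda')^{T/2-1}},\qquad
\Xi=U_0(\Lambda'')-\Psi\,U_1(\Lambda'').
\end{equation}

\begin{lemma}\label{lem_Xi}
For a regular product, $S$ is extendable if and only if $\Xi\ne0$.
\end{lemma}
\begin{IEEEproof}
The ground posts are connected by tracks that carry an information set, so they all hold the same word. Subtract the corresponding constant labeling. All ground posts, ground beams and anchor beams are then zero. By Lemma~\ref{lem_frame}, we must decide whether such a labeling can be nonzero.

Let $\epsilon=t\bmod2$. The beams of cell track $t$ hold the values of a unique word $g_t$ in the span of $\varphi_{1-\epsilon},\psi_1,\dots,\psi_m$. Each post on that track holds $g_t+x\varphi_\epsilon$ for some scalar $x$. By the MDS property, $\varphi_0$ and $\varphi_1$ are linearly independent on any two levels outside $I$.

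The anchor post $(h_l,s^t)$ must vanish at $a_l$ and $b_l$. This is possible exactly when $[g_t,\varphi_\epsilon]_{(a_l,b_l)}=0$, and then $x$ is unique. By (R1), these $m$ conditions say that $g_t=\mu_t\gamma_\epsilon$ for some scalar $\mu_t$.

The two posts of link track $t$ hold $g_t+x\varphi_\epsilon$ and $g_{t+1}+x'\varphi_{1-\epsilon}$, and they must agree on $\Lambda_t$. This is possible exactly when $[g_t-g_{t+1},\varphi_0,\varphi_1]_{\Lambda_t}=0$, and then $x$, $x'$ and the link beams are unique. The condition reads
\begin{equation}\label{eq_link}
\mu_t\,U_\epsilon(\Lambda_t)=\mu_{t+1}\,U_{1-\epsilon}(\Lambda_t).
\end{equation}

By Part~A there are no other incidences. So the labelings under consideration correspond bijectively to the solutions of \eqref{eq_link}, $t\in\Z_T$. By (R2), the equations for $t=0,\dots,T-2$ determine every $\mu_t$ from $\mu_0$, and they give $\mu_{T-1}=\Psi\mu_0$. The last equation becomes $\mu_0\Xi=0$.
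\end{IEEEproof}

\subsection*{C. A degree estimate}
Now take the generic product. Let $y$ be the entry of $\psi_1$ at the first level of $\Lambda''$. Let $\mathcal R$ be the polynomial ring over $\F_p$ in all the other indeterminates, including those of $C_1,\dots,C_{D-1}$. Conditions (R1) and (R2) do not involve $y$. The expression $\Xi$ has the form $\Xi_1y+\Xi_0$, where $\Xi_0$ and $\Xi_1$ are free of $y$.

\begin{lemma}\label{lem_degree}
The generic product is regular, and $\Xi_1\ne0$. Write $Y=-\Xi_0/\Xi_1=V/W$ with $V,W\in\mathcal R$ coprime. Then $V$ or $W$ has degree greater than $k^{D-1}$ in the entries of $\varphi_0$.
\end{lemma}
\begin{IEEEproof}
Let $\K=\F_p(\zeta_1,\dots,\zeta_m,\eta_1,\dots,\eta_m)$ with new indeterminates, and put $z_l=z+\zeta_l\in\K[z]$. We define a ring homomorphism $\sigma:\mathcal R\to\K[z]$ by assigning values to the entries.

On the pair $(a_l,b_l)$, set
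\[
\varphi_0=(1,z_l),\qquad\varphi_1=(0,1),\qquad\psi_l=(1,0),\qquad\psi_{l'}=(0,0)\ \ (l'\ne l).
\]
On each of the three triples, set $\varphi_0=(0,1,0)$, $\varphi_1=(0,0,1)$ and $\psi_l=(\pi_l,0,0)$. The vector $(\pi_1,\dots,\pi_m)$ is
\[
(\eta_1,\dots,\eta_m)\ \text{ on }\Lambda,\qquad
(1,0,\dots,0)\ \text{ on }\Lambda',\qquad
(y,1,0,\dots,0)\ \text{ on }\Lambda''.
\]
Here $m\ge2$, and $y$ remains a variable. Send all other indeterminates to $0$. Only entries of $\varphi_0$ depend on $z$, and they have degree at most one.

The matrices of (R1) become $\operatorname{diag}(z_l)$ and the identity, so they are invertible. Solving gives $\xi_{0,l}=1/z_l$ and $\xi_{1,l}=-1$. On each triple we get $U_0=\sum_l\pi_l/z_l$ and $U_1=-\sum_l\pi_l$. These are nonzero on $\Lambda$ and $\Lambda'$. Hence (R1) and (R2) also hold before specialization, and the generic product is regular.

Under $\sigma$,
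\[
\theta(\Lambda)=-\frac{\sum_l\eta_l/z_l}{\sum_l\eta_l},\qquad
\theta(\Lambda')=-\frac1{z_1},\qquad
\Xi=y\Big(\frac1{z_1}+\Psi\Big)+\Big(\frac1{z_2}+\Psi\Big).
\]
So $\sigma(\Psi)$ has a pole of order $T/2$ at each of the $m-1$ points $z=-\zeta_l$, $2\le l\le m$. In particular $\sigma(\Xi_1)\ne0$, and so $\Xi_1\ne0$. Moreover,
\[
\sigma(Y)+1=\frac{1/z_1-1/z_2}{1/z_1+\sigma(\Psi)} .
\]
This nonzero function has a zero of order $T/2-1$ at $-\zeta_2$, and a zero of order at least $T/2$ at each $-\zeta_l$ with $l\ge3$. Therefore the degree of the rational function $\sigma(Y)$ is at least
\[
(k-3)\frac T2-1\ \ge\ \frac54k^{D-1}-1\ >\ k^{D-1}.
\]

All the quantities by which we divided in forming $Y$ have nonzero images under $\sigma$. So $Y$ can be written as a fraction whose denominator has a nonzero image. Since $W$ divides that denominator, $\sigma(W)\ne0$ and $\sigma(Y)=\sigma(V)/\sigma(W)$. Hence $\sigma(V)$ or $\sigma(W)$ has degree greater than $k^{D-1}$ in $z$, which proves the lemma.
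\end{IEEEproof}

\subsection*{D. The code}
By Lemmas~\ref{lem_Xi} and~\ref{lem_degree}, the set $S$ is extendable for the generic product. By Lemma~\ref{lem_generic}, it is extendable for some product over a finite field of characteristic $p$.

Let $C^\star$ be obtained from the generic product by setting $y=Y$. It is defined over the fraction field of $\mathcal R$. Let $\Delta\in\mathcal R[y]$ be a nonzero $K\times K$ minor of the generic generator matrix. That matrix is a Kronecker product. Exactly $k^{D-1}$ of its rows involve $\varphi_0$, and they involve it linearly. So $\Delta$ has degree at most $k^{D-1}$ in the entries of $\varphi_0$.

Suppose that $\Delta$ vanishes at $y=Y$. By Gauss's lemma, $Wy-V$ divides $\Delta$ in $\mathcal R[y]$. Then $V$ and $W$ both have degree at most $k^{D-1}$ in the entries of $\varphi_0$, contrary to Lemma~\ref{lem_degree}. Hence every nonzero minor remains nonzero for $C^\star$. Conditions (R1) and (R2) also remain true, because they do not involve $y$. By construction, $\Xi=0$.

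Finally, evaluate the indeterminates of $\mathcal R$ at a point of a finite field of characteristic $p$. Choose this point outside the zeros of the finitely many nonzero numerators and denominators met above. The resulting product has all the information sets of the generic product, so it is MR. Its components are MDS by Lemma~\ref{lem_MDS}. It is therefore regular, with $\Xi=0$. By Lemma~\ref{lem_Xi}, the set $S$ is not extendable for this product, which is consequently not ME. \hfill$\blacksquare$

\end{document}
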